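\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{\bf A Maximum Principle Proof of Convergence to Self-similar Solutions of the Homogeneous Boltzmann Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morimoto, Yang and Zhao proved that, for Maxwellian molecules without angular cutoff, suitable infinite energy solutions of the homogeneous Boltzmann equation approach a Bobylev--Cercignani self-similar solution in every Sobolev norm. We give a short proof of this result. Both the stability estimate and the uniform regularity come from evaluating the Fourier transformed equation at a maximum point. The proof needs no approximation of the data or of the cross section, no energy estimate and no earlier smoothing theorem. It also yields Sobolev convergence in self-similar variables.
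\end{abstract}

\section{Introduction}

We study the spatially homogeneous Boltzmann equation for Maxwellian molecules,
\begin{equation}\label{BE}
\partial_tf(t,v)=\int_{\R^3}\int_{\mathbb S^2}\cB\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big)\big(f(v')f(v_*')-f(v)f(v_*)\big)\,d\sigma dv_*,
\end{equation}
where $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|\sigma$ and the initial datum $f_0$ is a probability measure on $\R^3$. The cross section $\cB(\cos\theta)\ge0$ is supported in $0<\theta\le\pi/2$, is integrable away from $\theta=0$, and satisfies
\begin{equation}\label{kernel}
\lim_{\theta\to0_+}\theta^{2+2s}\cB(\cos\theta)=b_0>0\qquad\text{for some }s\in(0,1).
\end{equation}
In particular $\int\cB\sin^\gamma\frac\theta2\,d\sigma<\infty$ for every $\gamma>2s$.

By Bobylev's formula \cite{Bo}, the function $\varphi(t,\xi)=\hat f(t,\xi)=\int e^{-iv\cdot\xi}f(t,dv)$ obeys
\begin{equation}\label{FE}
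\partial_t\varphi(t,\xi)=\int_{\mathbb S^2}\cB(\cos\theta)\big(\varphi(t,\xi^+)\varphi(t,\xi^-)-\varphi(t,\xi)\big)\,d\sigma,\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}2 .
\end{equation}
Here $\cos\theta=\sigma\cdot\xi/|\xi|$, so that $|\xi^+|=|\xi|\cos\frac\theta2$ and $|\xi^-|=|\xi|\sin\frac\theta2$. Put
$$
\|h\|_{\cD^\gamma}=\sup_{\xi\ne0}\frac{|h(\xi)|}{|\xi|^\gamma},\qquad
\lambda_\gamma=\int_{\mathbb S^2}\cB\Big(\cos^\gamma\frac\theta2+\sin^\gamma\frac\theta2-1\Big)d\sigma\quad(\gamma>2s),
$$
and let $\cK^\alpha$ be the set of characteristic functions with $\|\varphi-1\|_{\cD^\alpha}<\infty$. For $2s<\alpha\le2$, equation \eqref{FE} is globally solvable in $\cK^\alpha$ \cite{CK,Mo}. Its behavior for large time is of two kinds.
\begin{itemize}
\item For $\alpha=2$ the energy is finite and the limit is a Maxwellian \cite{Ta,TV}. Exponential rates under a higher moment assumption are due to Gabetta, Toscani and Wennberg \cite{GTW}; see \cite{CGT} for Sobolev norms.
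\item For $\alpha<2$ the energy may be infinite. Bobylev and Cercignani \cite{BC} found the self-similar solutions
$$
f_{\alpha,K}(t,v)=e^{-3\mu_\alpha t}\Psi_{\alpha,K}(e^{-\mu_\alpha t}v),\qquad \mu_\alpha=\lambda_\alpha/\alpha,\quad K>0,
$$
and Cannone and Karch \cite{CK} showed that they are attracting in $\cD^\alpha$ after rescaling. Convergence in Sobolev norms was established by Morimoto, Yang and Zhao \cite{MYZ}.
\end{itemize}

The argument of \cite{MYZ} has two parts. A stability estimate in $\cD^{2+\delta}$ is derived for truncated data and a truncated cross section, and the truncations are then removed in turn. A uniform $H^N$ bound is next obtained from the smoothing theorem of \cite{MWY,MY} and a weighted $L^2$ estimate, which uses the cancellation lemma of \cite{ADVW} and commutator bounds. Our aim is to replace both parts by one pointwise argument.

Fix a smooth radial function $X$ with $0\le X\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $0<\delta\le\alpha$ define
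$$
A=\frac34\int_{\mathbb S^2}\cB\sin^2\theta\,d\sigma,\qquad B=-\lambda_{2+\delta},\qquad \eta_0=\min\{A-\delta\mu_\alpha,\,B\}.
$$
Note that $0<B\le-\lambda_4=\frac23A$. We begin with the stability estimate.

\begin{Theorem}\label{T1}
Let $2s<\alpha\le2$ and $0<\delta\le\alpha$, and let $\hat f,\hat g$ solve \eqref{FE} with data $\hat f_0,\hat g_0\in\cK^\alpha$. Suppose that, for some real traceless quadratic form $p(\xi)$,
\begin{equation}\label{hyp}
\|\hat f_0-\hat g_0-pX\|_{\cD^{2+\delta}}<\infty .
\end{equation}
Then
\begin{equation}\label{stab}
\|\hat f(t)-\hat g(t)-e^{-At}pX\|_{\cD^{2+\delta}}\le Ce^{-\eta_0t},\qquad t\ge0 .
\end{equation}
\end{Theorem}

The main result concerns the choice $g_0=\Psi_{\alpha,K}$.

\begin{Theorem}\label{T2}
Let $2s<\alpha<2$ and $0<\delta\le\alpha$, and let $\hat f_0\in\cK^\alpha$ satisfy \eqref{hyp} with $g_0=\Psi_{\alpha,K}$. Set
$$
F(t,v)=e^{3\mu_\alpha t}f(t,e^{\mu_\alpha t}v),\qquad \nu_0=\eta_0+(2+\delta)\mu_\alpha>0 .
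$$
For every $t_1>0$, $N\in\mathbb N$ and $\nu<\nu_0$ there is a constant $C$ such that, for $t\ge t_1$,
\begin{equation}\label{resc}
\|F(t)\|_{H^N}\le C,\qquad \|F(t)-\Psi_{\alpha,K}\|_{H^N}\le Ce^{-\nu t}.
\end{equation}
In particular, for $t\ge t_1$,
\begin{equation}\label{orig}
\|f(t)\|_{H^N}\le Ce^{-\frac32\mu_\alpha t},\qquad \|f(t)-f_{\alpha,K}(t)\|_{H^N}\le Ce^{-(\eta_0+\frac32\mu_\alpha)t}.
\end{equation}
\end{Theorem}

The same proof applies to finite energy.

\begin{Corollary}\label{C1}
Let $0<\delta\le2$, and let $\hat f_0\in\cK^2$ satisfy \eqref{hyp} with $g_0=\mathcal M=(2\pi)^{-3/2}e^{-|v|^2/2}$. Then \eqref{stab} holds with $\eta_0=B$. For every $t_1>0$, $N\in\mathbb N$ and $\nu<B$ we have $\|f(t)\|_{H^N}\le C$ and $\|f(t)-\mathcal M\|_{H^N}\le Ce^{-\nu t}$ for $t\ge t_1$.
\end{Corollary}

\begin{Remark}\rm
These statements contain Theorem 1.1, Theorem 1.2 and Corollary 1.1 of \cite{MYZ}.
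\begin{itemize}
\item In \cite{MYZ} it is also assumed that $\alpha>1$, $\eta_0>0$, $\int|v|^2|f_0-g_0|<\infty$ and $\int|v|^2(f_0-g_0)=0$. The form used there is
$$
p=\frac12\sum_{j,l} P_{jl}\xi_j\xi_l,\qquad P_{jl}=\int\Big(v_jv_l-\frac{\delta_{jl}}3|v|^2\Big)(f_0-g_0).
$$
Taylor's formula shows that the intended form is the negative of this one. With the sign printed in the arXiv version, \eqref{hyp} forces $p=0$. Our statements cover both signs.
\item The $H^N$ rate in \cite{MYZ} is $e^{-\eta_0t/2}$. Since $\|f_{\alpha,K}(t)\|_{H^N}$ is of order $e^{-3\mu_\alpha t/2}$, that rate is faster than the decay of $f_{\alpha,K}$ only if $\mu_\alpha<\eta_0/3$. Estimate \eqref{resc} removes this restriction.
\end{itemize}
\end{Remark}

Several ingredients come from earlier work. The subtraction of the traceless second moments is from \cite{GTW,MYZ}. Pointwise comparison with the linearized Fourier operator was developed for integrable cross sections in \cite{BCG,BNV}, and Kepka \cite{Ke} adapted it to singular ones through cutoff approximations. The damping term $\int\cB(1-|\varphi(\xi^-)|)d\sigma$ is that of \cite{ADVW,MY}, and its growth at the self-similar scale was observed in \cite{MYZ}. Pointwise bounds on $\hat f$ are central to \cite{BHRV,DFT}. Interpolation between weak convergence and uniform regularity follows \cite{CGT}, and \cite{FPTT} in self-similar variables. Contact point arguments are classical; see \cite{SS} for their use in the velocity variable. The simplification here comes from applying such an argument directly to the singular equation \eqref{FE}, and from cutting off $p$ by a Gaussian at the self-similar scale.

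In what follows, $C$ and $c$ are positive constants independent of $t$ and $\xi$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We write
$$
\mu=\mu_\alpha\ge0,\qquad r=e^{\mu t}|\xi|,\qquad h^\pm=h(t,\xi^\pm),\qquad \varphi=\hat f,\quad\psi=\hat g,\quad u=\varphi-\psi .
$$

Section 2 contains the maximum principle, and Sections 3, 4 and 5 prove the three statements above. If $p\neq0$ and $A-\delta\mu=B$, which happens for at most one $\delta$, Section 3 gives \eqref{stab} with an extra factor $1+t$. The Appendix removes this factor. It is not needed for Theorem \ref{T2} or Corollary \ref{C1}.

\section{Preliminaries}

We quote only the existence of the solutions under discussion.

\begin{Lemma}[\cite{BC,CK,Mo}]\label{L0}
Let $2s<\alpha\le2$.
\begin{itemize}
\item[(i)] Each $\varphi_0\in\cK^\alpha$ gives a unique classical solution $\varphi\in C([0,\infty),\cK^\alpha)$ of \eqref{FE}. The integral in \eqref{FE} is the limit as $\varepsilon\to0$ of the integrals over $\{\theta>\varepsilon\}$, and this limit is locally uniform in $(t,\xi)$.
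\item[(ii)] For $\alpha<2$ and $K>0$ there is a radial $\hat\Psi_{\alpha,K}\in\cK^\alpha$ such that $\hat\Psi_{\alpha,K}(e^{\mu t}\xi)$ solves \eqref{FE} and $|\xi|^{-\alpha}(1-\hat\Psi_{\alpha,K}(\xi))\to K$ as $\xi\to0$.
\end{itemize}
\end{Lemma}

For coefficients $a,b$ depending on $(t,\xi,\sigma)$ with $|a|,|b|\le1$, put
$$
\cL_{a,b}h=\lim_{\varepsilon\to0}\int_{\theta>\varepsilon}\cB\,(ah^++bh^--h)\,d\sigma,\qquad \cL=\cL_{1,1}.
$$
If $W\ge0$, then $\cL_{|a|,|b|}W\le\cL W$. For each comparison function $W$ used below, the integrand of $\cL_{|a|,|b|}W$ is bounded above by an integrable function, so the limit exists in $[-\infty,\infty)$.

We need two identities:
\begin{equation}\label{eig}
\cL|\xi|^\gamma=\lambda_\gamma|\xi|^\gamma\quad(\gamma>2s),\qquad \cL p=-Ap .
\end{equation}
The first is the definition of $\lambda_\gamma$. For the second, note that $p^++p^-=\frac12(p(\xi)+|\xi|^2p(\sigma))$. Since $p$ is traceless, the mean of $|\xi|^2p(\sigma)$ over the circle $\theta=\mathrm{const}$ is $(1-\frac32\sin^2\theta)p(\xi)$. Hence the mean of $p^++p^--p$ is $-\frac34\sin^2\theta\,p(\xi)$.

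Now let $w$ be a complex valued solution of
\begin{equation}\label{lin}
\partial_tw=\cL_{a,b}w+E .
\end{equation}
In the next two lemmas, $w$ and $W$ are continuous, and are differentiable in $t$ for $t>0$.

\begin{Lemma}\label{L1}
Let $M>0$, $t_0>0$ and $\xi_0\ne0$. Suppose that $|w|\le MW$ for $0<t\le t_0$ and $0<|\xi|\le|\xi_0|$, with equality at $(t_0,\xi_0)$. Then
$$
\partial_tW\le\cL_{|a|,|b|}W+|E|/M\qquad\text{at }(t_0,\xi_0).
$$
\end{Lemma}

\begin{proof}
Multiplying $w$ and $E$ by a constant of modulus one, we may assume that $w=MW$ at $(t_0,\xi_0)$. The function $\Re w(t,\xi_0)-MW(t,\xi_0)$ is nonpositive for $t\le t_0$ and vanishes at $t_0$. So $M\partial_tW\le\Re\,\partial_tw$ at that point. Since $|\xi_0^\pm|\le|\xi_0|$, we also have there
$$
\Re(aw^++bw^--w)\le M(|a|W^++|b|W^--W).
$$
Integrate against $\cB$ over $\{\theta>\varepsilon\}$, let $\varepsilon\to0$, and use \eqref{lin}.
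\end{proof}

\begin{Lemma}\label{L2}
Let $\Omega$ be $[0,\infty)\times\R^3$ or its subset $\{r\le1\}$. Suppose that $w=O(|\xi|^\alpha)$ as $\xi\to0$, locally uniformly in $t$. Let $W\ge0$ satisfy $|w|\le W$ at $t=0$, and
\begin{equation}\label{super}
\partial_tW\ge\cL_{|a|,|b|}W+|E|
\end{equation}
at every point of $\Omega$ where $|w|>W$. Then $|w|\le W$ in $\Omega$.
\end{Lemma}

\begin{proof}
Fix $\beta\in(2s,\alpha)$ and $\varepsilon,T>0$, and put
\begin{equation}\label{V}
V=\varepsilon e^{(\lambda_\beta+1)t}|\xi|^\beta,\qquad\text{so that }\ \partial_tV>\cL V\ \text{ for }\xi\neq0 .
\end{equation}
The ratio $|w|/(W+V)$ tends to zero as $\xi\to0$. It therefore attains a maximum $M$ on the compact set $\Omega\cap\{t\le T,\ |\xi|\le T\}$. If $M>1$, then at the maximum point $t>0$, $\xi\ne0$ and $|w|>W$. Lemma \ref{L1}, applied to $W+V$, contradicts the sum of \eqref{super} and \eqref{V}. Hence $M\le1$. Let $\varepsilon\to0$ and $T\to\infty$.
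\end{proof}

The difference of two solutions of \eqref{FE} satisfies
\begin{equation}\label{diff}
\partial_tu=\cL_{\varphi^-,\psi^+}u .
\end{equation}
Lemma \ref{L2} and \eqref{eig} thus give the familiar estimate (cf.\ \cite{CK,TV})
\begin{equation}\label{contr}
|u(t,\xi)|\le\|u(0)\|_{\cD^\gamma}\,e^{\lambda_\gamma t}|\xi|^\gamma\qquad(\gamma>2s).
\end{equation}
Comparing $\varphi$ and $\psi$ with the constant solution $1$, and taking $\gamma=\alpha$, we get
\begin{equation}\label{apriori}
|\varphi-1|+|\psi-1|\le C\min\{1,r^\alpha\}.
\end{equation}

\section{Proof of Theorem \ref{T1}}

If $p=0$, then \eqref{contr} with $\gamma=2+\delta$ already proves the theorem. In general we set
$$
m=e^{-r^2},\qquad q=e^{-At}p\,m,\qquad w=u-q .
$$
All errors will be bounded by
\begin{equation}\label{S}
S=e^{-At}|\xi|^2\min\{1,r^\alpha\}\le e^{-At}|\xi|^2r^\delta=e^{-(A-\delta\mu)t}|\xi|^{2+\delta}.
\end{equation}
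Both $1-m$ and $1-X$ lie between $0$ and $\min\{1,r^2\}$, so
\begin{equation}\label{qX}
|q-e^{-At}pX|\le CS .
\end{equation}
It is therefore enough to estimate $w$, and \eqref{hyp} gives $|w(0,\xi)|\le C|\xi|^{2+\delta}$.

The Gaussian is chosen because $m^+m^-=m$. By \eqref{eig}, this gives
$$
\cL_{m^-,m^+}q=e^{-At}m\,\cL p=-Aq .
$$
Since $\partial_tq=-Aq-2\mu r^2q$, equation \eqref{diff} becomes
$$
\partial_tw=\cL_{\varphi^-,\psi^+}w+E,\qquad
E=\int_{\mathbb S^2}\cB\big[(\varphi-m)^-q^++(\psi-m)^+q^-\big]d\sigma+2\mu r^2q .
$$
From \eqref{apriori} and $\cos^2\frac\theta2\ge\frac12$ we obtain
\begin{align*}
|(\varphi-m)^-q^+|&\le Ce^{-At}|\xi|^2\,r^\alpha e^{-r^2/2}\sin^\alpha\tfrac\theta2,\\
|(\psi-m)^+q^-|&\le Ce^{-At}|\xi|^2\min\{1,r^\alpha\}\sin^2\tfrac\theta2 .
\end{align*}
Both angular factors are integrable against $\cB$, and $r^2|q|\le CS$. Hence
\begin{equation}\label{E}
|E|\le CS .
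\end{equation}

Take $W=y(t)|\xi|^{2+\delta}$, where
$$
y(t)=C_1e^{-Bt}\Big(1+\int_0^te^{(B-A+\delta\mu)t'}dt'\Big).
$$
By \eqref{eig}, $\partial_tW-\cL W=C_1e^{-(A-\delta\mu)t}|\xi|^{2+\delta}$. For large $C_1$, this dominates $|E|$, and $|w|\le W$ at $t=0$. Lemma \ref{L2} gives $|w|\le W$. Together with \eqref{qX}, this yields
\begin{equation}\label{main}
|u-e^{-At}pX|\le Ce^{-\eta_0t}|\xi|^{2+\delta}\times
\begin{cases}1,&A-\delta\mu\ne B,\\ 1+t,&A-\delta\mu=B.\end{cases}
\end{equation}
The first case is \eqref{stab}. The second is improved to \eqref{stab} in the Appendix.\qed

\section{Proof of Theorem \ref{T2}}

The following lemma provides both the smoothing effect and its uniformity in time.

\begin{Lemma}\label{L3}
Let $\varphi$ be a solution of \eqref{FE} such that, for some $\kappa,r_0>0$,
\begin{equation}\label{nondeg}
|\varphi(t,\xi)|\le1-\kappa r^2\qquad\text{whenever }t\ge0\text{ and }r\le r_0 .
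\end{equation}
Then for every $n\in\mathbb N$ and $t_1>0$ we have $|\varphi(t,\xi)|\le C\langle r\rangle^{-n}$ for all $t\ge t_1$ and $\xi\in\R^3$.
\end{Lemma}

\begin{proof}
If $\theta\le r_0/r$, then \eqref{nondeg} applies at $\xi^-$. By \eqref{kernel} there is $r_1\ge1$ such that
\begin{equation}\label{D}
D:=\int_{\mathbb S^2}\cB\,(1-|\varphi^-|)\,d\sigma\ge\kappa r^2\int_{\theta\le r_0/r}\cB\sin^2\frac\theta2\,d\sigma\ge c\,r^{2s}\qquad\text{for }r\ge r_1 .
\end{equation}

Let $\tau=t/(1+t)$, $k\in\mathbb N$ and $W=(\tau r^{2s})^{-k}$. The function $|\varphi|/W$ is continuous on $\{t\le T,\ |\xi|\le T\}$, and vanishes for $t=0$ and for $\xi=0$. Let $M>0$ be its maximum. Equation \eqref{FE} reads $\partial_t\varphi=\cL_{\varphi^-,0}\,\varphi$. At the maximum point, Lemma \ref{L1} therefore gives
$$
-\frac{k(1+2s\mu)}\tau\le\frac{\partial_tW}W\le\int_{\mathbb S^2}\cB\Big(|\varphi^-|\cos^{-2sk}\frac\theta2-1\Big)d\sigma
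\le\int_{\mathbb S^2}\cB\Big(\cos^{-2sk}\frac\theta2-1\Big)d\sigma-D .
$$
The last integral is finite because its bracket is $O(\theta^2)$. Thus $\tau D\le C_k$ at the maximum point, with $C_k$ independent of $T$. By \eqref{D}, at this point
$$
\tau r^{2s}\le C_k':=\max\{r_1^{2s},\,C_k/c\}.
$$
As $|\varphi|\le1$, it follows that $M\le(C_k')^k$. Letting $T\to\infty$, we get $|\varphi|\le(C_k')^k(\tau r^{2s})^{-k}$ everywhere. Choose $k$ with $2sk\ge n$, and use $|\varphi|\le1$ for $r\le1$.
\end{proof}

Write $\Psi=\Psi_{\alpha,K}$, so that $\psi(t,\xi)=\hat\Psi(e^{\mu t}\xi)$. By \eqref{hyp}, $\|u(0)\|_{\cD^2}$ is finite. Since $\lambda_2=0$, estimate \eqref{contr} gives $|u|\le C|\xi|^2\le Cr^2$. Lemma \ref{L0}(ii) and $\alpha<2$ then show that, for small $r$ and all $t\ge0$,
$$
|\varphi|\le|\psi|+|u|\le1-\tfrac K2r^\alpha+Cr^2\le1-r^2 .
$$
So Lemma \ref{L3} applies to $\varphi$, and likewise to $\psi$. As $\hat F(t,\zeta)=\varphi(t,e^{-\mu t}\zeta)$, we obtain for every $n$
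\begin{equation}\label{high}
|\hat F(t,\zeta)|+|\hat\Psi(\zeta)|\le C\langle\zeta\rangle^{-n},\qquad t\ge t_1 .
\end{equation}
This proves the first bound in \eqref{resc}.

Next put $\xi=e^{-\mu t}\zeta$ in \eqref{main}. Since $\nu_0\le A+2\mu$ and $\delta\le2$, we find
\begin{equation}\label{low}
|\hat F(t,\zeta)-\hat\Psi(\zeta)|\le C(1+t)e^{-\nu_0t}|\zeta|^{2+\delta}+Ce^{-(A+2\mu)t}|\zeta|^2\le C(1+t)e^{-\nu_0t}\langle\zeta\rangle^4 .
\end{equation}
Choose $\vartheta\in(0,1)$ with $\vartheta\nu_0>\nu$, and then $n$ with $(1-\vartheta)n\ge N+6$. The geometric mean of \eqref{low} and \eqref{high}, with weights $\vartheta$ and $1-\vartheta$, is
$$
|\hat F(t,\zeta)-\hat\Psi(\zeta)|\le Ce^{-\nu t}\langle\zeta\rangle^{-N-2},\qquad t\ge t_1 .
$$
The second bound in \eqref{resc} follows from Plancherel's theorem.

Finally, $\|e^{-3\mu t}h(e^{-\mu t}\cdot)\|_{H^N}\le e^{-3\mu t/2}\|h\|_{H^N}$ for every $h\in H^N$. Since $\mu>0$, we may take $\nu=\eta_0$ in \eqref{resc}, and this gives \eqref{orig}.\qed

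\section{Proof of Corollary \ref{C1}}

Here $\alpha=2$, $\mu=0$, $r=|\xi|$ and $\psi=e^{-|\xi|^2/2}$. Since $B<A$, we are in the first case of \eqref{main}, with $\eta_0=B$. In particular, uniformly in $t\ge0$,
$$
\varphi(t,\xi)=1-\tfrac12|\xi|^2+e^{-At}p(\xi)+O(|\xi|^{2+\delta}),\qquad|\xi|\le1 .
$$
At $t=0$, the bound $|\varphi|\le1$ forces $p(\xi)\le\frac12|\xi|^2$. For small $|\xi|$ we therefore have
$$
|\varphi(t,\xi)|\le1-\tfrac12(1-e^{-At})|\xi|^2+C|\xi|^{2+\delta}.
$$
Thus the solution $\varphi(t_1/2+t,\xi)$ satisfies \eqref{nondeg}. Lemma \ref{L3} gives \eqref{high} with $F=f$ and $\Psi=\mathcal M$, and \eqref{low} holds with $\nu_0=B$. The same geometric mean concludes the proof.\qed

\appendix
\section{The case $A-\delta\mu=B$ of Theorem \ref{T1}}

This case is not singled out in \cite{MYZ}. We may assume $p\ne0$, and we have $\mu>0$ because $A>B$. Put
$$
Z=e^{-Bt}|\xi|^{2+\delta}=e^{-At}|\xi|^2r^\delta,\qquad\text{so that }\ \partial_tZ=\cL Z .
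$$
By \eqref{qX}, we must show that $|w|\le CZ$.

\medskip\noindent{\bf Step 1. A modified comparison function.}
Let $Y(r)=2-(1+r^\kappa)^{-1}$ with $\kappa>0$, and let $W=C_1ZY(r)$. Since $Y$ is increasing,
$$
\partial_tW-\cL W\ge C_1\mu\,rY'(r)Z\ge\tfrac14C_1\mu\kappa\min\{r^\kappa,r^{-\kappa}\}Z .
$$
On the other hand, \eqref{E} says that $|E|\le C\min\{r^{\alpha-\delta},r^{-\delta}\}Z$.

If $\delta<\alpha$, take $\kappa=\min\{\delta,\alpha-\delta\}$ and $C_1$ large. Lemma \ref{L2} gives $|w|\le W\le2C_1Z$, as required.

If $\delta=\alpha$, take $\kappa=\alpha$. Then \eqref{super} holds for $r\ge1$, so Lemma \ref{L2} still applies once we know that $|w|\le CZ$ for $r\le1$. As $|q-e^{-At}p|\le CZ$, it remains to prove, for $\delta=\alpha$, that
\begin{equation}\label{goal}
z:=u-e^{-At}p\qquad\text{satisfies}\qquad|z|\le CZ\quad\text{for }r\le1 .
\end{equation}

\medskip\noindent{\bf Step 2. The solutions become radial.}
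We claim that for some $\varepsilon_0>0$,
\begin{equation}\label{radial}
|\varphi(t,\xi)-\varphi(t,\xi')|\le Ce^{-\varepsilon_0t}r^\alpha\qquad\text{whenever }|\xi|=|\xi'|,
\end{equation}
and likewise for $\psi$. The proof couples the two points by a rotation, in the spirit of Tanaka \cite{Ta}.

Let $\zeta=\xi'-\xi$. Integrate the identity
$$
e^{-iv\cdot\xi'}-e^{-iv\cdot\xi}=(e^{-iv\cdot\xi}-1)(e^{-iv\cdot\zeta}-1)+(e^{-iv\cdot\zeta}-1)
$$
against $f_0$. Use the Cauchy--Schwarz inequality, the bound $\int|e^{-iv\cdot\xi}-1|^2f_0=2\Re(1-\hat f_0(\xi))\le C|\xi|^\alpha$, and $|\zeta|\le2|\xi|$. This gives
$$
|\hat f_0(\xi)-\hat f_0(\xi')|\le C_0|\xi|^{\alpha/2}|\xi-\xi'|^{\alpha/2}.
$$
For a unit vector $\mathbf n\perp\xi$, define
$$
\varepsilon_0=\int_{\mathbb S^2}\cB\sin^\alpha\frac\theta2\Big(1-\frac{|\mathbf n\times\xi^-|^{\alpha/2}}{|\xi^-|^{\alpha/2}}\Big)d\sigma>0 .
$$
This number does not depend on $\xi$ or $\mathbf n$. Let
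$$
U(t,\xi,\xi')=C_0e^{(\lambda_\alpha-\varepsilon_0)t}|\xi|^{\alpha/2}|\xi-\xi'|^{\alpha/2}.
$$
With $V$ as in \eqref{V}, let $M$ be the maximum of $|\varphi(t,\xi)-\varphi(t,\xi')|/(U+V)$ over $t\le T$ and $|\xi|=|\xi'|\le T$.

Suppose that $M>1$ is attained at $(t_0,\xi_0,\xi_0')$. Then $t_0>0$ and $\xi_0\ne\xi_0'$. Let $R$ be a rotation with $R\xi_0=\xi_0'$ about an axis $\mathbf n$ orthogonal to both vectors. Since $\varphi(t,R\xi)$ solves \eqref{FE}, the difference $\varphi(t,\xi)-\varphi(t,R\xi)$ solves \eqref{lin} with $E=0$.

Put $U_R(t,\xi)=U(t,\xi,R\xi)$. The length $|\xi-R\xi|$ is a constant multiple of $|\mathbf n\times\xi|$. Also $|\mathbf n\times\xi_0|=|\xi_0|$ and $|\mathbf n\times\xi_0^+|\le|\xi_0^+|$. Hence at $(t_0,\xi_0)$,
$$
\cL U_R\le(\lambda_\alpha-\varepsilon_0)U_R=\partial_tU_R .
$$
Together with \eqref{V}, this contradicts Lemma \ref{L1} applied to $U_R+V$. Thus $M\le1$, and \eqref{radial} follows as $\varepsilon\to0$ and $T\to\infty$.

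\medskip\noindent{\bf Step 3. Proof of \eqref{goal}.}
We work in $\Omega=\{r\le1\}$, where \eqref{main} gives $|u|\le C(1+t)e^{-At}|\xi|^2$. Let $\varphi_*,\psi_*$ be the means of $\varphi,\psi$ over spheres centered at the origin. By \eqref{eig} and \eqref{diff},
$$
\partial_tz=\cL_{\varphi_*^-,\psi_*^+}z+E_1+E_2,
$$
where
\begin{align*}
E_1&=e^{-At}\int_{\mathbb S^2}\cB\big[(\varphi_*-1)^-p^++(\psi_*-1)^+p^-\big]d\sigma,\\
E_2&=\int_{\mathbb S^2}\cB\big[(\varphi-\varphi_*)^-u^++(\psi-\psi_*)^+u^-\big]d\sigma .
\end{align*}
Estimates \eqref{apriori} and \eqref{radial} give $|E_1|\le CZ$ and $|E_2|\le Ce^{-\varepsilon_0t/2}Z$.

On each sphere, let $\Pi$ be the $L^2$ orthogonal projection onto the multiples of $p$. It is bounded in the supremum norm. Averaging over circles of angular radius $\chi$ is self-adjoint on $L^2(\mathbb S^2)$ and multiplies $p$ by $\ell(\cos\chi)$, where $\ell(x)=(3x^2-1)/2$. The vectors $\xi^+$ and $\xi^-$ make the angles $\theta/2$ and $(\pi-\theta)/2$ with $\xi$. Consequently $\Pi E_1=E_1$, and $\Pi$ commutes with $\cL_{\varphi_*^-,\psi_*^+}$. The limit defining this operator may be exchanged with $\Pi$ by Lemma \ref{L0}(i).

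Write $z=z_1+z_2(t,|\xi|)\,p(\xi/|\xi|)$ with $z_1=(1-\Pi)z$. Both $z_1$ and $z_2$ are $O(Z)$ at $t=0$.

The function $z_1$ solves \eqref{lin} with source $(1-\Pi)E_2$. Lemma \ref{L2} with $W=C_1(2-e^{-\varepsilon_0t/2})Z$ gives $|z_1|\le CZ$.

The function $z_2$ solves \eqref{lin} with a source $O(Z)$ and with coefficients $a=\ell(\cos\frac\theta2)\varphi_*^-$ and $b=\ell(\sin\frac\theta2)\psi_*^+$. Since $\theta\le\pi/2$, we have $|b|\le\frac12$, and so
$$
\partial_tZ-\cL_{|a|,|b|}Z\ge\frac Z2\int_{\mathbb S^2}\cB\sin^{2+\alpha}\frac\theta2\,d\sigma=cZ .
$$
Lemma \ref{L2} with $W=C_1Z$ gives $|z_2|\le CZ$. This proves \eqref{goal} and completes the proof of Theorem \ref{T1}.\qed

\end{document}
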